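\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}

\title{A direct proof of the saddlepoint approximations\\ for a permutation test in complete block designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the theorems of Samonenko and Robinson on a likelihood ratio like permutation statistic for complete block designs. The saddlepoint approximations to its tail probabilities, with relative error of order $1/b$ for $b$ blocks, are obtained by adding a small normal vector to the treatment means and inverting one Fourier transform. No Edgeworth theorem or subdivision of the tail region is needed. The admissible domain and the boundary values of the statistic are found from the support function of a polytope.
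\end{abstract}

\section{Introduction}\label{sec1}

Permutation tests for randomized experiments go back to Fisher (1935). Robinson (1982) studied saddlepoint approximations for one-dimensional permutation statistics, and Kolassa and Robinson (2011) treated multiparameter tests based on the Legendre transform $\La$ of the cumulant generating function. Samonenko and Robinson (2015) applied this statistic to a design with $b$ complete blocks and $k$ treatments. They identified the domain on which the saddlepoint exists and evaluated $\La$ on its boundary. They then obtained tail approximations, with relative error $O(1/b)$, in the forms of Lugannani and Rice (1980) and Barndorff-Nielsen (1986).

The obstacle to such approximations is that a permutation distribution has no density. The existing proof meets it in three stages. Robinson, H\"oglund, Holst and Quine (1990) bound the error of an Edgeworth expansion for exponentially tilted sums. Kolassa and Robinson (2011) cut the tail region into cubes of side $1/b$, apply that bound with a different tilt in each cube, and add the errors, including those from the boundaries of the pieces. The resulting integral is then evaluated following Robinson, Ronchetti and Young (2003). Among related results, Barbe and Broniatowski (2005) treat general sets for identically distributed summands. Niu, Ray Choudhury and Katsevich (2024) treat the case $k=2$ with no smoothness condition, but with relative error $o(1)$ and thresholds tending to zero.

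We replace the first two stages by a single perturbation. If $\bar X$ is the vector of treatment means and $N$ is an independent standard normal vector, put
\[
Z=\bar X+b^{-5/2}N .
\]
The noise is large enough that Fourier inversion gives $Z$ the saddlepoint density at every relevant point. It is also small enough that, outside a negligible event, it moves $\sqrt{2\La}$ by only $O(b^{-2})$, and this changes a tail probability by a factor $1+O(1/b)$.

The theorems below are those of Samonenko and Robinson, and the tools are classical. Inversion through the saddlepoint is the method of Daniels (1954). Smoothing by convolution goes back at least to Esseen (1945); Stone (1965) used it for local limit theorems, and it also underlies the usual Edgeworth bounds. The radial integration is that of Robinson, Ronchetti and Young (2003), who build on Barndorff-Nielsen and Cox (1984). The saving comes from smoothing once, before any tilting, and comparing $\bar X$ with $Z$ through the statistic itself. None of the results just cited is used in the proofs.

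Section~\ref{sec2} defines the statistic. Section~\ref{sec3} states three theorems on its domain and boundary values, and Section~\ref{sec4} states the main theorem, on tail probabilities. The proofs are in Sections~\ref{sec5} and~\ref{sec6}. The approximations themselves are unchanged, so for numerical results we refer to Samonenko and Robinson (2015).

\section{The statistic $\La$ and its admissible domain}\label{sec2}

Let $A=(a_{ij})\neq0$ be the $b\times k$ matrix of observations, with each row $A_i$ centered and sorted into increasing order, and let $\bar A=b^{-1}\sum_iA_i$. The rows lie in $H=\{x\in\R^k:\sum_jx_j=0\}$, which we regard as a Euclidean space of dimension $d=k-1$. For a permutation $\pi$ of $\{1,\ldots,k\}$, write $A_{i\pi}=(a_{i\pi(1)},\ldots,a_{i\pi(k)})$, and define $\bar A_\pi$ likewise.

Given $A$, the null distribution $\PP$ of the treatment means is that of $\bar X=b^{-1}\sum_iY_i$, where the $Y_i$ are the rows $A_i$ permuted independently and uniformly. The test statistic is $\La(\bar X)$, where, for $t,x\in H$,
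\[
\ka(t)=\frac1b\sum_{i=1}^b\log\frac1{k!}\sum_\pi e^{t\cdot A_{i\pi}},
\qquad
\La(x)=\sup_t\{t\cdot x-\ka(t)\}.
\]
Adding a constant to every coordinate of $t$ changes neither $t\cdot x$ nor $\ka(t)$, so the supremum may also be taken over $\R^k$. Setting $t_k=0$ and dropping $x_k$ gives the coordinates of Samonenko and Robinson. By symmetry $\ka'(0)=0$, so $\ka\ge0$, and $\ka''(0)$ is a multiple of the identity on $H$. Rescaling the data does not alter $\La(\bar X)$, and we adopt their normalization $\ka''(0)=I$.

Define the tilted law $\PP_t$ by $d\PP_t/d\PP=\exp\{b(t\cdot\bar X-\ka(t))\}$. Under it the $Y_i$ remain independent, $\bar X$ has mean $\ka'(t)$, and $\sqrt b\,\bar X$ has variance $V_t=\ka''(t)$. This matrix is positive definite, because $\PP_t$ and $\PP$ have the same support.

The \emph{admissible domain} $\Omega$ is the set of $x$ for which the supremum defining $\La(x)$ is attained, that is, for which $\ka'(t)=x$ has a solution $t_x$. By the inverse function theorem $\Omega$ is open, and on it $\La$ is smooth, with
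\begin{equation}\label{dual}
\La'(x)=t_x,\qquad \La''(x)=V_{t_x}^{-1}.
\end{equation}

\section{Properties of $\La$}\label{sec3}

Let $\cP\subset H$ be the convex hull of the points $\bar A_\pi$.

\begin{theorem}\label{th1}
The admissible domain is the interior of $\cP$, and $\La=\infty$ outside $\cP$.
\end{theorem}

In the next two theorems, no row of $A$ contains a tie.

\begin{theorem}\label{th2}
We have $\La\le\log k!$ on $\cP$, with equality at every vertex.
\end{theorem}

For subsets $J$ and $L$ of $\{1,\ldots,k\}$ of equal size, let
\[
\La_{J,L}(x)=\sup_{t\in\R^J}\Biggl\{\sum_{j\in J}t_jx_j-\frac1b\sum_{i=1}^b\log\frac1{|J|!}\sum_{\pi:J\to L}\exp\sum_{j\in J}t_ja_{i\pi(j)}\Biggr\},
\]
where $\pi$ runs over bijections. This is the statistic for the smaller design with treatments $J$ and columns $L$ of $A$.

\begin{theorem}\label{th3}
A point $x\in\cP$ is on the boundary if and only if, for some $1\le l<k$ and some set $J$ of size $l$,
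\begin{equation}\label{facet}
\sum_{j\in J}x_j=\bar A_1+\cdots+\bar A_l .
\end{equation}
In that case, with $L=\{1,\ldots,l\}$,
\[
\La(x)=\La_{J,L}(x)+\La_{J^c,L^c}(x)+\log\binom kl\ \ge\ \log k .
\]
\end{theorem}

\begin{remark}
Under (\ref{facet}), each of the two suprema is unaffected by adding a constant to all its coordinates $t_j$. One coordinate in each can therefore be set to zero, which gives the functions $\La_1$ and $\La_2$ of Samonenko and Robinson. Their two families of boundary equations are the cases $k\notin J$ and $k\in J$. They leave the absence of ties implicit, but it is needed: Lemma~\ref{face} below shows that in general the value at a vertex is $b^{-1}\sum_i\log(k!/m_i)$, where $m_i$ permutations fix $A_i$.

Theorem~\ref{th1} and Lemma~\ref{face} are instances of general facts on exponential families; see Barndorff-Nielsen (1978) and Csisz\'ar and Mat\'u\v s (2005). The description (\ref{facet}) of the boundary goes back to Rado (1952).
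\end{remark}

\section{Saddlepoint approximations for $\La$}\label{sec4}

Fix $k$ and $0<\ep<\log k$, and let $A$ vary with $b$. Define $U>0$ and $K$ by
\[
U^2/2=\log k-\ep/2,\qquad K=\{x:\La(x)\le U^2/2\}.
\]
For untied data, Theorems~\ref{th1} and~\ref{th3} show that every point of $K$ has a saddlepoint. Put
\[
\eta_j(t)=\frac1b\sum_{i=1}^b\EE_t\bigl|V_t^{-1/2}(Y_i-\EE_tY_i)\bigr|^j,
\qquad
\psi_t(\xi)=\EE_t\,e^{\ii b\,\xi\cdot(\bar X-\ka'(t))}.
\]
The conditions of Kolassa and Robinson (2011) take the following form, where $\Theta$ and the positive constants $c_0,C_0$ do not depend on $b$.
\begin{itemize}
\item[(A1)] $\Theta$ is a compact set containing the saddlepoints in question: $K\subset\ka'(\Theta)$.
\item[(A2)] $\det V_t\ge c_0$ for $t\in\Theta$.
\item[(A3)] $\eta_j(t)\le C_0$ for $t\in\Theta$ and $j\le5$.
\item[(A4)] $|\psi_t(\xi)|\le C_0b^{-2d-2}$ whenever $t\in\Theta$, $|V_t^{1/2}\xi|>3/(4\eta_3(t))$ and $|\xi|\le c_0b^2$.
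\end{itemize}

Let $S_d$ be the unit sphere of $H$, with area $\omega=2\pi^{d/2}/\Gamma(d/2)$; for $d=1$ we use counting measure. For $0<u\le U$ and $s\in S_d$, choose $r>0$ so that $x=rs$ satisfies $\La(x)=u^2/2$, and put
\begin{equation}\label{defG}
\delta(u,s)=\frac{r^{d-1}}{\omega\,u^{d-2}\,(\det V_{t_x})^{1/2}\;s\cdot t_x},
\qquad
G(u)=\int_{S_d}\delta(u,s)\,ds .
\end{equation}
Finally, let $Q_d(z)=\PP(\chi^2_d\ge z)$, $c_b=\omega(b/2\pi)^{d/2}$ and $u^*=u-\log G(u)/(bu)$.

\begin{theorem}\label{th4}
Under \textup{(A1)--(A4)}, as $b\to\infty$, uniformly over $u>0$ with $u^2/2<\log k-\ep$,
\begin{align}
\PP\bigl(\La(\bar X)\ge u^2/2\bigr)&=Q_d(bu^2)\bigl(1+O(1/b)\bigr)+\frac{c_b}{b}\,u^de^{-bu^2/2}\,\frac{G(u)-1}{u^2},\label{LR}\\
\PP\bigl(\La(\bar X)\ge u^2/2\bigr)&=Q_d(bu^{*2})\bigl(1+O(1/b)\bigr).\label{BN}
\end{align}
\end{theorem}

\begin{remark}
Samonenko and Robinson give the conditions by reference only, and two points of reading should be made explicit.

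First, they do not specify $\Theta$. Kolassa and Robinson define the saddlepoint density only on $\ka'(\Theta)$, and their proof uses the conditions at the saddlepoints of the whole tail region. We need them only slightly beyond the levels being tested. This is the inclusion in (A1), where $\ep/2$ could be any fixed number in $(0,\ep)$.

Second, the frequency cutoff in (A4) is printed in Kolassa and Robinson (2011) as $b^{-2}$, which would make the condition empty. We use the order $b^2$ that their proof requires. Their printed bound is also on $|\psi_t|^{1/b}$, which implies ours.

The proof allows ties and does not use fifth moments.
\end{remark}

\section{Proofs of the theorems of Section~\ref{sec3}}\label{sec5}

Let $h(t)=\max_{x\in\cP}t\cdot x$. All rows of $A$ are increasing. So, by the rearrangement inequality, a permutation that puts them in the same order as the coordinates of $t$ maximizes $t\cdot A_{i\pi}$ for every $i$ at once. Thus
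\begin{equation}\label{support}
h(t)=\frac1b\sum_{i=1}^b\max_\pi t\cdot A_{i\pi},
\qquad\text{and hence}\qquad
h(t)-\log k!\le\ka(t)\le h(t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th1}]
If $\cP$ contains a ball of radius $a>0$ about $x$, then $h(t)\ge t\cdot x+a|t|$. So $t\cdot x-\ka(t)\le\log k!-a|t|$, and the supremum is attained.

If $x$ is not an interior point, there is a nonzero $\theta\in H$ with $\theta\cdot x\ge h(\theta)$. Under any $\PP_t$, the variable $\theta\cdot\bar X$ is at most $h(\theta)$ and has positive variance. Its mean $\theta\cdot\ka'(t)$ is therefore less than $h(\theta)$, so $\ka'(t)\ne x$. If $x\notin\cP$, we can take $\theta\cdot x>h(\theta)$, and then $\La(x)\ge n(\theta\cdot x-h(\theta))$ for all $n>0$.
\end{proof}

\begin{lemma}\label{face}
Suppose $\theta\in\R^k$ and $\theta\cdot x=h(\theta)$. If $\Pi_i$ is the set of $\pi$ maximizing $\theta\cdot A_{i\pi}$, then
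\[
\La(x)=\sup_t\Biggl\{t\cdot x-\frac1b\sum_{i=1}^b\log\frac1{k!}\sum_{\pi\in\Pi_i}e^{t\cdot A_{i\pi}}\Biggr\}.
\]
\end{lemma}

\begin{proof}
By (\ref{support}), replacing $t$ by $t+n\theta$ in $t\cdot x-\ka(t)$ has the effect of multiplying each term $e^{t\cdot A_{i\pi}}$ by $\exp\{-n(\max_\sigma\theta\cdot A_{i\sigma}-\theta\cdot A_{i\pi})\}$. As $n\to\infty$, the result increases to the expression in braces. Its supremum over $t$ is $\La(x)$ for every $n$, and the suprema over $n$ and $t$ commute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
On $\cP$ we have $t\cdot x\le h(t)$, so $\La\le\log k!$ by (\ref{support}). At $x=\bar A_\sigma$, take $\theta=(\sigma(1),\ldots,\sigma(k))$ in Lemma~\ref{face}. Then $\Pi_i=\{\sigma\}$, and the expression in braces is identically $\log k!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
For $\theta=-\mathbf 1_J$ we have $h(\theta)=-(\bar A_1+\cdots+\bar A_l)$. So on $\cP$ the left side of (\ref{facet}) is at least the right side, and equality puts $x$ on the boundary. Conversely, a boundary point satisfies $\theta\cdot x=h(\theta)$ for some nonconstant $\theta$. Order its coordinates as $\theta_{s_1}\le\cdots\le\theta_{s_k}$. Summation by parts gives
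\[
0=h(\theta)-\theta\cdot x=\sum_{l=1}^{k-1}(\theta_{s_{l+1}}-\theta_{s_l})\sum_{j=1}^l(x_{s_j}-\bar A_j).
\]
All factors are nonnegative and some $\theta_{s_{l+1}}-\theta_{s_l}$ is positive, so (\ref{facet}) holds for that $l$.

Now apply Lemma~\ref{face} with $\theta=-\mathbf 1_J$. Then $\Pi_i=\{\pi:\pi(J)=L\}$, so the sum over $\Pi_i$ is the product of a sum over bijections $J\to L$ and a sum over bijections $J^c\to L^c$. Since $k!=\binom kl\,l!\,(k-l)!$, the formula follows. Taking $t=0$ shows that both suprema are nonnegative.
\end{proof}

\section{Proof of Theorem~\ref{th4}}\label{sec6}

Throughout, $b$ is large. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, depend only on $k,\ep,\Theta,c_0$ and $C_0$.

By (A1), $0\in\Theta$. Since $|Y_i|=|A_i|$, condition (A3) at $t=0$ gives
\begin{equation}\label{mom}
b^{-1}\textstyle\sum_i|A_i|^4\le C .
\end{equation}
The derivatives of $\ka$ of orders two to four are averages of cumulants of the $Y_i$ under $\PP_t$, so they are bounded. By (A2), the eigenvalues of $V_t$ then lie in $[c,C]$ for $t\in\Theta$. It follows from (\ref{dual}) that
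\begin{equation}\label{reg}
cI\le\La''\le CI\ \text{ on }K,\qquad \La'''\text{ and }\La''''\text{ are bounded on }K .
\end{equation}
The set $K$ is closed and convex, and lies in $\Omega\subset\cP\subset\{|x|\le C\}$. As $\La$ is continuous on the open set $\Omega$, the origin is interior to $K$ and $\La=U^2/2$ on $\partial K$.

Let $Z=\bar X+b^{-5/2}N$, where $N$ is standard normal on $H$ and independent of $\bar X$.

\begin{lemma}\label{dens}
Uniformly for $x\in K$, the density of $Z$ satisfies
\begin{equation}\label{sp}
f(x)=(b/2\pi)^{d/2}(\det V_{t_x})^{-1/2}e^{-b\La(x)}\bigl(1+O(1/b)\bigr).
\end{equation}
Moreover, $\PP(Z\notin K)\le Cb^{5d/2}e^{-bU^2/2}$.
\end{lemma}

\begin{proof}
For $t\in\Theta$, put $w(\xi)=\exp\{(|t|^2+2\ii t\cdot\xi-|\xi|^2)/(2b^3)\}$. Then $\int|w|\le Cb^{3d/2}$ and $\EE e^{b(t+\ii\xi)\cdot Z}=e^{b\ka(t)}w(\xi)\,\EE_te^{\ii b\xi\cdot\bar X}$. Fourier inversion gives, for every $x\in H$,
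\begin{equation}\label{inv}
f(x)=(b/2\pi)^d\,e^{-b(t\cdot x-\ka(t))}\int_H\EE_t\bigl[e^{\ii b\xi\cdot(\bar X-x)}\bigr]\,w(\xi)\,d\xi .
\end{equation}

For $x\in K$ take $t=t_x$, so that the integrand is $\psi_tw$. Write $W_i=\xi\cdot(Y_i-\EE_tY_i)$ and $z=|V_t^{1/2}\xi|$. Then $\psi_t(\xi)=\prod_i\EE_te^{\ii W_i}$, $\sum_i\EE_tW_i^2=bz^2$ and $|W_i|\le2|\xi||A_i|$.

If $|\xi|\le b^{-1/3}$, then $|W_i|\le Cb^{-1/12}$ by (\ref{mom}). Expanding the logarithm of each factor gives
\[
\psi_t(\xi)=\exp\{-bz^2/2-\ii\gamma+O(b|\xi|^4)\},\qquad
\gamma=\textstyle\sum_i\EE_tW_i^3/6=O(b|\xi|^3).
\]
In this range $w=1+O(b^{-3})$. As $f$ is real, only the real part of the integrand matters, and since $\cos\gamma=1+O(\gamma^2)$ this is
\[
e^{-bz^2/2}\bigl\{1+O(b|\xi|^4+b^2|\xi|^6+b^{-3})\bigr\}.
\]
Its integral over $|\xi|\le b^{-1/3}$ is $(2\pi/b)^{d/2}(\det V_t)^{-1/2}(1+O(1/b))$.

For larger $\xi$ we use the standard symmetrization bound. If $W$ and $W'$ are independent copies of a centered variable, then $\EE|W-W'|^3\le\EE(W-W')^2(|W|+|W'|)\le4\EE|W|^3$, so
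\[
|\EE e^{\ii W}|^2=\EE\cos(W-W')\le1-\EE W^2+\tfrac23\EE|W|^3 .
\]
Hence $|\psi_t(\xi)|^2\le\exp(-bz^2+\frac23b\eta_3(t)z^3)\le e^{-bz^2/2}$ when $z\le3/(4\eta_3(t))$. Together with (A4), this gives $|\psi_t(\xi)|\le Cb^{-2d-2}$ throughout $b^{-1/3}<|\xi|\le c_0b^2$. That range thus contributes $O(b^{-2d-2}b^{3d/2})=O(b^{-d/2-2})$ to the integral. The integral of $|w|$ over $|\xi|>c_0b^2$ is $O(e^{-cb})$. This proves (\ref{sp}).

For $x\notin K$, write $x=\lambda y$ with $y\in\partial K$ and $\lambda>1$, and take $t=t_y$ in (\ref{inv}). Then
\[
t\cdot x-\ka(t)=\lambda\La(y)+(\lambda-1)\ka(t)\ge\lambda U^2/2,
\]
so $f(x)\le Cb^{5d/2}e^{-b\lambda U^2/2}$. Integrating against $d\,\mathrm{vol}(\lambda K)=\mathrm{vol}(K)\,d(\lambda^d)$ over $\lambda>1$ gives the last assertion.
\end{proof}

Put $\rho(x)=\min\{\sqrt{2\La(x)},U\}$, and let $g(v)=c_bv^{d-1}e^{-bv^2/2}$, the density of $(\chi^2_d/b)^{1/2}$.

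\begin{lemma}\label{polar}
On $(0,U)$, the variable $\rho(Z)$ has density $g(v)G(v)(1+O(1/b))$. Also
\begin{equation}\label{Gb}
c\le G(v)\le C,\qquad G(v)=1+O(v^2),\qquad G'(v)=O(v)\qquad(0<v\le U).
\end{equation}
\end{lemma}

\begin{proof}
Fix $s\in S_d$, and let $r$ range over all real numbers with $rs\in K$. Taylor's formula gives $\La(rs)=r^2\alpha/2$ and $s\cdot t_{rs}=r\beta$, where
\[
\alpha=2\int_0^1(1-y)\,s\cdot\La''(yrs)s\,dy,\qquad
\beta=\int_0^1s\cdot\La''(yrs)s\,dy .
\]
The signed root $v=r\alpha^{1/2}$ ranges over $[-U,U]$, with $dr/dv=\alpha^{1/2}/\beta$, and (\ref{defG}) becomes
\[
\delta(v,s)=\omega^{-1}\bigl(\det\La''(rs)\bigr)^{1/2}\alpha^{1-d/2}\beta^{-1}.
\]
For $r>0$, substituting $dx=r^{d-1}\,dr\,ds$ turns the main term of (\ref{sp}), times $dx$, into $g(v)\delta(v,s)\,dv\,ds$. This proves the first assertion.

The last display defines $\delta$ for $v\le0$ too, with $\delta(-v,s)=\delta(v,-s)$ and $\delta(0,s)=1/\omega$. By (\ref{reg}), $\alpha$, $\beta$ and $\det\La''(rs)$ lie in $[c,C]$ and have two bounded derivatives in $r$, hence also in $v$. So $G$ is an even function with values in $[c,C]$, with $G(0)=1$ and bounded second derivative. This gives (\ref{Gb}).
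\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
Write $p(u)=\PP(\rho(\bar X)\ge u)$ for the probability in the theorem, and let $q(u)=\int_u^\infty g=Q_d(bu^2)$. If $v\ge0$, $|v-u|\le1/b$ and $v'\in[u+1/b,u+2/b]$, then $g(v)\le Cg(v')$. Averaging over $v'$ gives
\begin{equation}\label{haz}
g(v)\le Cb\,q(u)\qquad(v\ge0,\ |v-u|\le1/b).
\end{equation}
Taking $v=u+1/b$ shows that $q(u)\ge cb^{-d/2}e^{-bu^2/2}$. Since $U^2-u^2>\ep$, any term bounded by a fixed power of $b$ times $e^{-bU^2/2}$ is $O(q(u)/b)$. We call such terms negligible.

First we remove the noise. By (\ref{reg}), $\La(x)\ge c|x|^2$ and $|\La'(x)|\le C|x|$ on $K$. So the gradient $\La'/\rho$ of $\rho$ is bounded inside $K$, away from the origin. As $\rho$ is continuous, and constant outside $K$, it has Lipschitz constant at most $C$ on $H$. Therefore
\[
|\rho(\bar X)-\rho(Z)|\le Cb^{-2}\qquad\text{unless }|N|^2>2bU^2 .
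\]
The exception has negligible probability, because $\EE e^{|N|^2/4}=2^{d/2}$. Apart from it, the events $\rho(\bar X)\ge u$ and $\rho(Z)\ge u$ can differ only if $|\rho(Z)-u|\le Cb^{-2}$. By Lemma~\ref{polar} and (\ref{haz}), this has probability $O(q(u)/b)$. The probability that $\rho(Z)=U$ is negligible by Lemma~\ref{dens}, so Lemma~\ref{polar} yields
\begin{equation}\label{main}
p(u)=\int_u^Ug(v)G(v)\,dv+O\bigl(q(u)/b\bigr).
\end{equation}
As $q(U)$ is negligible, (\ref{Gb}) shows in particular that $cq(u)\le p(u)\le Cq(u)$.

Next, let $D(v)=g(v)(G(v)-1)/(bv)$, so that $D(u)$ is the last term of (\ref{LR}). By (\ref{Gb}),
\[
-(q+D)'=gG-\frac gb\Bigl\{(d-2)\frac{G-1}{v^2}+\frac{G'}v\Bigr\}=gG+O(g/b).
\]
Integrate from $u$ to $U$, noting that $q(U)$ and $D(U)$ are negligible. Then (\ref{main}) becomes
\[
p(u)=q(u)+D(u)+O\bigl(q(u)/b\bigr),
\]
which is (\ref{LR}). It follows also that $D(u)=O(q(u))$.

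Finally, $\log G(u)=O(u^2)$, so $u^*>0$. For $y$ between $0$ and $\log G(u)$,
\[
g\Bigl(u-\frac y{bu}\Bigr)=g(u)\Bigl(1-\frac y{bu^2}\Bigr)^{d-1}e^{y-y^2/(2bu^2)}=g(u)e^y\bigl(1+O(1/b)\bigr).
\]
Hence
\[
q(u^*)-q(u)=\frac1{bu}\int_0^{\log G(u)}g\Bigl(u-\frac y{bu}\Bigr)\,dy=D(u)\bigl(1+O(1/b)\bigr).
\]
Thus $q(u^*)=p(u)+O(q(u)/b)=p(u)(1+O(1/b))$, which is (\ref{BN}).
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Barbe, Ph.\ and Broniatowski, M. (2005). On sharp large deviations for sums of random vectors and multidimensional Laplace approximation. \emph{Theory Probab.\ Appl.} \textbf{49} 561--588.

Barndorff-Nielsen, O. E. (1978). \emph{Information and Exponential Families in Statistical Theory}. Wiley, Chichester.

Barndorff-Nielsen, O. E. (1986). Inference on full or partial parameters based on the standardized signed log likelihood ratio. \emph{Biometrika} \textbf{73} 307--322.

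Barndorff-Nielsen, O. E. and Cox, D. R. (1984). Bartlett adjustments to the likelihood ratio statistic and the distribution of the maximum likelihood estimator. \emph{J. Roy.\ Statist.\ Soc.\ Ser.\ B} \textbf{46} 483--495.

Csisz\'ar, I. and Mat\'u\v s, F. (2005). Closures of exponential families. \emph{Ann.\ Probab.} \textbf{33} 582--600.

Daniels, H. E. (1954). Saddlepoint approximations in statistics. \emph{Ann.\ Math.\ Statist.} \textbf{25} 631--650.

Esseen, C.-G. (1945). Fourier analysis of distribution functions. \emph{Acta Math.} \textbf{77} 1--125.

Fisher, R. A. (1935). \emph{The Design of Experiments}. Oliver and Boyd, Edinburgh.

Kolassa, J. and Robinson, J. (2011). Saddlepoint approximations for likelihood ratio like statistics with applications to permutation tests. \emph{Ann.\ Statist.} \textbf{39} 3357--3368.

Lugannani, R. and Rice, S. (1980). Saddle point approximation for the distribution of the sum of independent random variables. \emph{Adv.\ in Appl.\ Probab.} \textbf{12} 475--490.

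Niu, Z., Ray Choudhury, J. and Katsevich, E. (2024). The saddlepoint approximation for averages of conditionally independent random variables. arXiv:2407.08915.

Rado, R. (1952). An inequality. \emph{J. London Math.\ Soc.} \textbf{27} 1--6.

Robinson, J. (1982). Saddlepoint approximations for permutation tests and confidence intervals. \emph{J. Roy.\ Statist.\ Soc.\ Ser.\ B} \textbf{44} 91--101.

Robinson, J., H\"oglund, T., Holst, L. and Quine, M. P. (1990). On approximating probabilities for small and large deviations in $\R^d$. \emph{Ann.\ Probab.} \textbf{18} 727--753.

Robinson, J., Ronchetti, E. and Young, G. A. (2003). Saddlepoint approximations and tests based on multivariate $M$-estimates. \emph{Ann.\ Statist.} \textbf{31} 1154--1169.

Samonenko, I. and Robinson, J. (2015). A new permutation test statistic for complete block designs. \emph{Ann.\ Statist.} \textbf{43} 90--101.

Stone, C. (1965). A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann.\ Math.\ Statist.} \textbf{36} 546--551.

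\endgroup
\end{document}
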